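\documentclass[oneside,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\II}{I}
\DeclareMathOperator{\AHI}{AHI}
\DeclareMathOperator{\AKh}{AKh}
\DeclareMathOperator{\id}{id}
\newcommand{\muu}{\mu^{\mathrm{orb}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\PP}{\mathcal{P}}

\newtheorem{THE}{Theorem}[section]
\newtheorem{LE}[THE]{Lemma}
\newtheorem{PR}[THE]{Proposition}
\theoremstyle{definition}
\newtheorem{DEF}[THE]{Definition}
\numberwithin{equation}{section}

\title{Temperley--Lieb Rigidity and the Annular Instanton Spectral Sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a simpler proof of Xie's theorem that there is a spectral sequence from annular Khovanov homology to annular instanton Floer homology which preserves the annular grading. We show that a functor on cobordisms in the annulus which satisfies three standard relations is determined by its dimensions on concentric circles. The first differential of the spectral sequence is therefore identified by counting dimensions, without computing any saddle map that involves an essential circle.
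\end{abstract}

\maketitle

\section{Introduction}

Khovanov homology \cite{Kho} is the second page of several spectral sequences that converge to Floer homology groups. The earliest is that of Ozsv\'ath and Szab\'o \cite{OS} for branched double covers. The one that concerns us is due to Kronheimer and Mrowka \cite{KM}, and it converges to singular instanton homology.

For links in a thickened annulus, Asaeda, Przytycki and Sikora \cite{APS} constructed a version $\AKh$ of Khovanov homology with an additional annular grading. Roberts \cite{Rob} related it to Heegaard Floer homology. In \cite{Xie}, Xie introduced the annular instanton Floer homology $\AHI$, graded by the eigenvalues of an operator $\mu$, and proved the following.

\begin{THE}[{\cite[Theorems 1.1 and 5.16]{Xie}}]\label{main}
Suppose $L$ is a link in the thickened annulus, with mirror image $\overline L$. For every $j\in\Z$ there is a spectral sequence
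\[
E_2=\AKh(\overline L,j;\C)\ \Longrightarrow\ \AHI(L,j).
\]
The direct sum over $j$ is a spectral sequence from $\AKh(\overline L;\C)$ to $\AHI(L;\C)$.
\end{THE}

The detection results for $\AKh$ in \cite{Xie,XZ} rest on this theorem. The spectral sequence is that of Kronheimer and Mrowka's cube of resolutions, and the main difficulty is to recognize its first differential. Xie does this by computing the map of every saddle. He finds explicit generators, uses Street's excision theorem along spheres \cite{Str} to determine their grading, and counts flat connections on a four-dimensional cobordism. He then fixes a sign by extending Kronheimer's homotopy invariance theorem for singular Donaldson invariants \cite{Kr}. Finally he uses local coefficients and homotopies of surfaces to reduce an arbitrary saddle to a split one. Later work on other thickened surfaces \cite{LXZ} also proceeds by computing saddle maps.

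Our proof needs none of these steps. Let $\B$ be Bar-Natan's cobordism category of the annulus, with dots on essential circles set to zero (Definition~\ref{def-B}). Let $\K_n$ consist of $n$ concentric essential circles. The computations above are replaced by the following elementary fact.

\begin{THE}\label{rigid}
Let $F$ and $G$ be linear functors from $\B$ to finite-dimensional complex vector spaces. If $\dim F(\K_n)=\dim G(\K_n)$ for all $n\ge0$, then $F$ and $G$ are naturally isomorphic.
\end{THE}

It remains to check the relations of $\B$ for $\AHI$ and to count dimensions. From gauge theory we quote Kronheimer and Mrowka's cube, their torus excision and their results on unlinks in $S^3$. We also quote Street's result on the eigenvalues for a sphere with three singular points. All of these are inputs to the original proof as well.

The ingredients of Theorem~\ref{rigid} are known. The relations come from Bar-Natan \cite{BN} and Boerner \cite{Boe}. The reduction to incompressible surfaces is due to Asaeda and Frohman \cite{AF}, and Russell \cite{Rus} studied the case of the solid torus. The connection with the Temperley--Lieb category is developed in \cite{QR,BPW,HRW}, and the semisimplicity of that category rests on the Jones--Wenzl idempotents \cite{Wen}. Neck cutting in instanton homology appears in \cite{KMweb}, and an axiomatic approach to spectral sequences from Khovanov homology appears in \cite{BHL}. What we add is the use of semisimplicity to identify the instanton differential.

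Three steps are adapted from \cite{Xie}: the use of excision in Lemma~\ref{kunneth}, the nilpotence argument at the end of Proposition~\ref{dims}, and the operator on the cube in Section~\ref{operator}. We prove each of them here, and no result of \cite{Xie} is assumed.

The paper is arranged as follows. In Section~\ref{sec-AKh} we describe annular Khovanov homology by a functor on $\B$ and prove Theorem~\ref{rigid}. In Section~\ref{sec-AHI} we show that $\AHI$ is also such a functor, with the same dimensions. In Section~\ref{sec-SS} we deduce Theorem~\ref{main}. Coefficients are complex throughout.

\section{Annular Khovanov Homology}\label{sec-AKh}

\subsection{Cobordisms in the annulus}
Let $A=S^1\times[0,1]$. A \emph{curve system} is a closed $1$-manifold in the interior of $A$. Each of its circles is either \emph{trivial} or \emph{essential}, and we take $\K_n=S^1\times\{n\text{ points}\}$.

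Let $\PP$ be the category whose objects are curve systems and whose morphisms are cobordisms embedded in $[0,1]\times\operatorname{int}A$, up to isotopy rel boundary. The complement of such a cobordism has a unique checkerboard coloring in which the inner boundary of $A$ is white. We orient the cobordism as the boundary of the black region. These orientations are compatible with composition.

A \emph{dot} on a component of a cobordism stands for $\frac12$ times the connected sum with a small unknotted torus. Dots move freely on their components.

\begin{DEF}\label{def-B}
The category $\B$ is the $\C$-linear span of $\PP$ modulo the ideal generated by the following relations.
\begin{itemize}
\item[(S)] Let $\Sigma_k$ be a sphere with $k$ dots, lying in a ball disjoint from $S$. Then $S\sqcup\Sigma_k$ equals $S$ if $k=1$, and equals $0$ otherwise.
\item[(N)] Let $\Delta$ be a disk that meets $S$ exactly along $\partial\Delta$. Then $S=S'+S''$, where $S'$ and $S''$ are obtained by compressing $S$ along $\Delta$ and placing a dot on one or the other copy of $\Delta$.
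\item[(E)] The identity of $\K_n$ with a dot on any one component is $0$.
\end{itemize}
\end{DEF}

An isotopy moves the disk $\Delta$ into a level near which $S$ is a product. Hence (N) is equivalent to its special case
\begin{equation}\label{neck}
\id_{C\sqcup U}=\iota\,\epsilon^\bullet+\iota^\bullet\epsilon .
\end{equation}
Here $U$ bounds a disk in $A\setminus C$, the cobordisms $\iota$ and $\epsilon$ are the birth and death of $U$, and $\bullet$ indicates a dot on the disk.

We record two consequences of (S) and (N) alone.
\begin{enumerate}[label=(\roman*)]
\item A torus $S^1\times\gamma$, where $\gamma$ bounds a disk in $[0,1]^2$, equals $2$ if the solid torus it bounds misses the other components. Indeed, cutting along a meridian disk gives two once-dotted spheres.
\item A cobordism with two dots on one component is $0$. Indeed, cutting along a small circle around the two dots gives one term containing $\Sigma_2$ and one containing $\Sigma_3$.
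\end{enumerate}

We now recall annular Khovanov homology, following \cite{Rob}. Let $Z$ be Khovanov's TQFT, which assigns $\C[x]/(x^2)$ to each circle. A dot acts as multiplication by $x$, and $Z$ satisfies (S) and (N). Write $\mathbf v_+,\mathbf v_-$ for the elements $1,x$ on a trivial circle, and give them degree $0$. Write $\mathbf w_+,\mathbf w_-$ for $1,x$ on an essential circle, and give them degrees $1,-1$. Births and deaths preserve degree. The only terms in the saddle maps that fail to preserve it are
\[
\mathbf v_-\otimes\mathbf w_+\mapsto\mathbf w_-,\quad
\mathbf w_+\otimes\mathbf w_+\mapsto\mathbf v_+,\quad
\mathbf w_+\mapsto\mathbf v_+\otimes\mathbf w_-,\quad
\mathbf v_-\mapsto\mathbf w_-\otimes\mathbf w_-,
\]
and each of these lowers it by $2$. So the degree-preserving part $G(S)$ of $Z(S)$ defines a functor $G$ on $\PP$. It inherits (S) and (N). It satisfies (E) because $x$ lowers the degree on an essential circle. Thus each degree $j$ summand $G(-,j)$ is a functor on $\B$, and
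\begin{equation}\label{dimG}
\sum_j\dim G(\K_n,j)\,t^j=(t+t^{-1})^n .
\end{equation}
To obtain $\AKh(L,j)$, apply $G(-,j)$ to the cube of resolutions of a diagram of $L$, add signs so that every square anticommutes, and take homology.

\subsection{Rigidity}
A crossingless matching $m$ in the square $[0,1]^2$, from $k$ points to $l$ points, gives a morphism $S^1\times m:\K_k\to\K_l$. We denote it again by $m$. By (i), a closed loop in a composite of matchings can be replaced by a factor of $2$.

\begin{LE}\label{span}
The space $\B(\K_k,\K_l)$ is spanned by crossingless matchings.
\end{LE}
\begin{proof}
Given a dotted cobordism, apply (N) as long as there is a disk $\Delta$ whose boundary does not bound a disk in the surface. This process ends, because each step decreases the sum of $(2-\chi)^2$ over the components. By the loop theorem, every component of each resulting surface is $\pi_1$-injective in the solid torus $[0,1]\times A$. The components are orientable and their boundary circles are essential, so they are spheres and annuli.

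The spheres bound balls that contain only other spheres, and (S) removes them. A dot on an annulus slides to the boundary, where (E) applies. An incompressible annulus in a solid torus is boundary parallel \cite[\S2]{Wal}. Straightening the undotted annuli from the outermost one inwards, we see that they are isotopic rel boundary to $S^1\times m$ for a matching $m$.
\end{proof}

\begin{LE}\label{JW}
There are idempotents $p_n\in\B(\K_n,\K_n)$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item The space $p_l\,\B(\K_k,\K_l)\,p_k$ is $\C p_k$ if $k=l$, and is $0$ otherwise.
\item The space $\B(\K_k,\K_n)\,p_k$ is $\C p_n$ if $k=n$, and is $0$ if $k>n$.
\item For every curve system $C$, the identity of $C$ is a finite sum $\sum_s a_s\,p_{k_s}b_s$ with $b_s:C\to\K_{k_s}$ and $a_s:\K_{k_s}\to C$.
\end{enumerate}
\end{LE}
\begin{proof}
Let $e_i:\K_n\to\K_{n-2}\to\K_n$ be the matching that joins the points $i$ and $i+1$ at both ends. Then $e_i^2=2e_i$, $e_ie_{i\pm1}e_i=e_i$, and $e_i$ commutes with $e_{i'}$ for $|i-i'|>1$. It follows that the elements $1-e_i$ satisfy the Coxeter relations of the symmetric group $\mathfrak S_n$. Let $p_n$ be the average of the images of the $n!$ elements of $\mathfrak S_n$. This idempotent is fixed by multiplication by $1-e_i$ on either side, so $e_ip_n=p_ne_i=0$.

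If a matching $m:\K_k\to\K_l$ joins two points of its source, then it joins two adjacent ones. In that case $m=\frac12me_i$ for some $i$, and $mp_k=0$. Likewise $p_lm=0$ if $m$ joins two points of its target. Together with Lemma~\ref{span}, this gives (a) and (b).

We prove (c) by induction on the number of circles. If $C$ has a trivial circle, apply \eqref{neck} to an innermost one. Both terms factor through a system with fewer circles. Otherwise $C$ is isotopic, hence isomorphic, to some $\K_n$, and we write $1=p_n+(1-p_n)$. The second term is a combination of nonempty words in the $e_i$, and each such word factors through $\K_{n-2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
Let $F_k$ be the image of $F(p_k)$, and put $B_k(C)=\B(\K_k,C)\,p_k$. The map
\begin{equation}\label{decomp}
\bigoplus_k B_k(C)\otimes F_k\longrightarrow F(C),\qquad a\otimes y\longmapsto F(a)y
\end{equation}
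is natural in $C$. We claim that its inverse is
\[
z\longmapsto\sum_s a_sp_{k_s}\otimes F(p_{k_s}b_s)z .
\]
The composite on $F(C)$ is the identity by Lemma~\ref{JW}(c). For the other composite, take $a\in B_k(C)$ and $y\in F_k$. By Lemma~\ref{JW}(a) we have $p_{k_s}b_sa=c_sp_k$ if $k_s=k$, for some scalar $c_s$, and $p_{k_s}b_sa=0$ otherwise. Hence $a\otimes y$ is sent to
\[
\sum_{k_s=k}c_sa_sp_k\otimes y=\sum_s a_sp_{k_s}b_sa\otimes y=a\otimes y ,
\]
which proves the claim.

Taking $C=\K_n$ in \eqref{decomp} and using Lemma~\ref{JW}(b), we get
\[
\dim F(\K_n)=\dim F_n+\sum_{k<n}\dim B_k(\K_n)\,\dim F_k ,
\]
where all terms are finite by Lemma~\ref{span}. The same holds for $G$, so $\dim F_n=\dim G_n$ for all $n$ by induction. Any choice of isomorphisms $F_k\cong G_k$ now gives a natural isomorphism $F\cong G$ through \eqref{decomp}.
\end{proof}

\section{Instanton Floer Homology for Annular Links}\label{sec-AHI}

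\subsection{Singular instanton homology and excision}
Let $(Y,K,\omega)$ be an admissible triple in the sense of \cite{KM}. Its singular instanton homology $\II(Y,K,\omega)$ is finite-dimensional and relatively $\Z/4$-graded. Cobordisms induce maps that are defined up to sign.

A class $\alpha\in H_2(Y)$ gives an operator $\muu(\alpha)$ of degree $2$, defined by the slant product of $\alpha$ with $-\frac14p_1$ of the universal orbifold bundle. It is additive in $\alpha$, and a cobordism map intertwines the operators of classes that are homologous in the cobordism; see \cite[\S2.3]{Str} and \cite[\S2]{LXZ}. Multiplication by $i^d$ in degree $d$ conjugates $\muu(\alpha)$ to its negative. So the eigenvalues $\lambda$ and $-\lambda$ have the same multiplicity.

Let $H\subset S^3$ be a Hopf link with an arc $\omega$ joining its components. For a link $L$ in a ball disjoint from $H\cup\omega$, set $\II^\sharp(L)=\II(S^3,L\sqcup H,\omega)$. We use the following two theorems.

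\begin{THE}[Kronheimer and Mrowka \cite{KM}]\label{KMfacts}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item \emph{(Theorem 5.6.)} Suppose two connected triples each contain a separating torus that misses the link and meets $\omega$ once. Cut along the tori and exchange halves. The excision cobordism induces an isomorphism between the tensor products of the two homology groups before and after the exchange.
\item \emph{(Proposition 4.1 and Section 8.)} We have $\dim\II^\sharp(\emptyset)=1$, and $\dim\II^\sharp(U)=2$ for the unknot $U$. An unknotted closed oriented surface acts on $\II^\sharp(\emptyset)$ by $2$ if it is a torus, and by $0$ otherwise.
\item \emph{(Theorem 6.8.)} The homology groups of a link and of its two smoothings at a crossing away from $\omega$ form an exact triangle.
\end{enumerate}
\end{THE}

The excision cobordism is a product away from the tori. So the isomorphism in (a) commutes, up to sign, with link cobordisms supported away from them.

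\begin{THE}[{Street \cite[Lemma 3.2.3]{Str}; see also \cite[Proposition 6.1]{XZ}}]\label{street}
If a sphere $R\subset Y$ meets $K$ transversely in three points, then the eigenvalues of $\muu(R)$ on $\II(Y,K,\omega)$ lie in $\{1,-1\}$.
\end{THE}

Identify the thickened annulus with $S^1\times D$, where $D$ is a disk in $S^2$. Choose an arc in $S^2\setminus D$ with endpoints $q_1,q_2$. Let $\omega$ be a copy of this arc in one sphere slice of $S^1\times S^2$, and let $P=S^1\times\{q_1,q_2\}$.

\begin{DEF}[\cite{Xie}]
For a link $L\subset S^1\times D$, put
\[
\AHI(L)=\II(S^1\times S^2,L\sqcup P,\omega).
\]
Let $R$ be a sphere slice and let $\mu=\muu(R)$. The generalized $j$-eigenspace of $\mu$ is denoted by $\AHI(L,j)$.
\end{DEF}

Oriented cobordisms between oriented links induce maps on $\AHI$ without sign ambiguity \cite[\S4.4]{KM}. These maps are functorial, invariant under isotopy, and commute with $\mu$. Regarding $A$ as the middle level of the thickened annulus, we obtain functors $\AHI$ and $\AHI(-,j)$ on $\PP$.

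\begin{LE}\label{kunneth}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item We have $\dim\AHI(\emptyset)=1$.
\item Suppose $L_i\subset S^1\times D_i$ for disjoint disks $D_1,D_2\subset D$. Then
\[
\AHI(L_1\sqcup L_2)\cong\AHI(L_1)\otimes\AHI(L_2),
\]
and $\mu$ corresponds to $\mu\otimes1+1\otimes\mu$. This is natural, up to sign, for cobordisms in the two solid tori.
\item If $L$ lies in a ball, then $\AHI(L)\cong\II^\sharp(L)$. This is natural, up to sign, for cobordisms in the ball.
\item We have $\dim\AHI(\K_1)\le2$.
\end{enumerate}
\end{LE}
\begin{proof}
Let $a,b$ be a basis of $H_1(T^2)$. Let $N_a$ be the solid torus in which $a$ bounds, equipped with its core as singular set and a radial arc as $\omega$. Define $N_b$ in the same way. Write $N_a(L)$ for $N_a$ together with a link $L$, placed in a solid torus that is parallel to the core and misses the arc. Write $\langle X,X'\rangle$ for the homology of the union of two such pieces along $T^2$. Then $\langle N_a(L),N_a\rangle=\AHI(L)$, while $N_a\cup N_b=(S^3,H,\omega)$.

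Theorem~\ref{KMfacts}(a) gives isomorphisms
\begin{align*}
\langle N_a,N_a\rangle\otimes\langle N_b,N_b\rangle&\cong\langle N_a,N_b\rangle\otimes\langle N_b,N_a\rangle,\\
\langle N_a(L_1),N_a\rangle\otimes\langle N_a,N_a(L_2)\rangle&\cong\langle N_a(L_1),N_a(L_2)\rangle\otimes\langle N_a,N_a\rangle,\\
\langle N_a(L),N_a\rangle\otimes\langle N_a,N_b\rangle&\cong\langle N_a(L),N_b\rangle\otimes\langle N_a,N_a\rangle.
\end{align*}
The first reads $\AHI(\emptyset)^{\otimes2}\cong\C$, which proves (a). By the symmetry of its eigenvalues, $\mu$ vanishes on $\AHI(\emptyset)$.

The second gives the isomorphism in (b). Its excision cobordism is the product of $S^1$ with a three-manifold bounded by the four sphere slices. So the sums of the slices at the two ends are homologous, and the formula for $\mu$ follows.

The third reads $\AHI(L)\cong\langle N_a(L),N_b\rangle$, which proves (c). When $L=\K_1$, the link on the right is $H$ together with a meridian of the core of $N_b$. Both smoothings of a crossing between this meridian and that core give $(S^3,H,\omega)$. Now (d) follows from Theorem~\ref{KMfacts}(b) and (c).
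\end{proof}

\subsection{The relations and the dimensions}

\begin{PR}\label{relations}
The functor $\AHI$ satisfies \emph{(S)} and \emph{(N)}.
\end{PR}
\begin{proof}
We use the same symbol for a cobordism and its induced map. In the four-manifold $[0,1]\times S^1\times D$, the complement of a cobordism is connected, and an unknotted closed surface in a small ball is isotopic to its reverse. So adding $\Sigma_k$ defines an endomorphism of $\AHI(C)$ that does not depend on where $\Sigma_k$ is placed, and that commutes with all cobordism maps.

By Lemma~\ref{kunneth}(b), (c) and Theorem~\ref{KMfacts}(b), this endomorphism is $0$ for $k\ne1$, and is a scalar $\sigma(C)=\pm1$ for $k=1$. We take $\sigma(C)=1$ if $\AHI(C)=0$. The same results give
\[
\dim\AHI(C\sqcup U)=2\dim\AHI(C)
\]
for $U$ as in \eqref{neck}. The composite $\AHI(C)^{\oplus2}\to\AHI(C\sqcup U)\to\AHI(C)^{\oplus2}$ given by
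\[
\begin{pmatrix}\epsilon^\bullet\\ \epsilon\end{pmatrix}
\begin{pmatrix}\iota&\iota^\bullet\end{pmatrix}
=\begin{pmatrix}\Sigma_1&\Sigma_2\\ \Sigma_0&\Sigma_1\end{pmatrix}
\]
is $\sigma(C)\id$. Since the dimensions agree, so is the composite in the other order:
\begin{equation}\label{signedneck}
\iota\,\epsilon^\bullet+\iota^\bullet\epsilon=\sigma(C)\id_{C\sqcup U}.
\end{equation}

It remains to show that $\sigma(C)=1$ when $\AHI(C)\neq0$. Add a small unknotted torus to the identity of $C$. It acts by $2\sigma(C)$. Position it so that some level meets it in two circles $U$ and $U'$ lying side by side, and apply \eqref{signedneck} to $U'$. Each of the two terms turns the torus into $\Sigma_1$, so
\[
2\sigma(C)=\sigma(C\sqcup U)\cdot2\sigma(C).
\]
Thus $\sigma(C\sqcup U)=1$. As $\iota$ is injective and commutes with $\Sigma_1$, we get $\sigma(C)=1$.
\end{proof}

\begin{PR}\label{dims}
The eigenvalues of $\mu$ on $\AHI(\K_n)$ are integers, and
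\[
\sum_j\dim\AHI(\K_n,j)\,t^j=(t+t^{-1})^n .
\]
Moreover, $\AHI$ satisfies \emph{(E)}.
\end{PR}
\begin{proof}
Put $W=\AHI(\K_1)$. By Lemma~\ref{kunneth}(b) we have $\AHI(\K_n)\cong W^{\otimes n}$. The torus in (i) is a cobordism $\emptyset\to\K_2\to\emptyset$, and by Proposition~\ref{relations} it acts on $\AHI(\emptyset)=\C$ by $2$. Therefore $W\ne0$.

The sphere $R$ meets $\K_1\sqcup P$ in three points. By Theorem~\ref{street}, the eigenvalues of $\mu$ on $W$ are $1$ and $-1$, and their multiplicities are equal. Since $\dim W\le2$, both eigenspaces are lines. The dimension formula now follows from Lemma~\ref{kunneth}(b).

A dot acts on $W$ with square zero, by (ii), and it preserves the two lines. So it acts as zero. By the naturality in Lemma~\ref{kunneth}(b), so does a dot on any component of $\K_n$.
\end{proof}

\section{The Spectral Sequence}\label{sec-SS}

Fix a diagram of $L$ in $A$ with $c$ ordered crossings. For $v\in\{0,1,2\}^c$, let $L_v$ be obtained by taking the $v_i$-smoothing at the $i$-th crossing, where the value $2$ leaves the crossing unchanged. Let $C_v$ be the Floer complex of $L_v$, and write $|v|=\sum v_i$. For $0\le k\le c$, put $Q_k=\{2\}^k\times\{0,1\}^{c-k}$.

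We recall the construction of \cite[\S\S6--7]{KM}, which is summarized in \cite[\S3]{KMfil}. Let $v\ge u$ lie in $Q_k\cup Q_{k-1}$ for some $k$. There is a cobordism $S_{vu}$ from $L_v$ to $L_u$, and a family of metrics $G_{vu}$ of dimension $g=|v-u|$ that records the times at which the saddles occur. The families are oriented compatibly with the products $G_{wv}\times G_{vu}$. Translation acts on the parametrized moduli spaces $M_{vu}$. Let $\breve m_{vu}$ count the isolated points of $M_{vu}/\R$, so that $\breve m_{vv}$ is the Floer differential, and set
\begin{equation}\label{f}
f_{vu}=(-1)^{g(g-1)/2+|v|}\,\breve m_{vu}:C_v\to C_u .
\end{equation}

\begin{THE}[{\cite[Lemma 6.5, Theorem 6.8, Corollary 6.10 and \S7]{KM}}]\label{cube}
Let $\mathbf C_k=\bigoplus_{v\in Q_k}C_v$.
\begin{enumerate}[label=(\alph*)]
\item For $1\le k\le c$, the map $f=\sum f_{vu}$ makes $\mathbf E_k=\mathbf C_k\oplus\mathbf C_{k-1}$ an acyclic complex, with subcomplex $\mathbf C_{k-1}$ and quotient $\mathbf C_k$.
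\item The filtration of $\mathbf C_0$ by $|v|$ has $E_1=\bigoplus_{v\in Q_0}\AHI(L_v)$. Orient the resolutions and saddles by the checkerboard coloring. Then $d_1$ is the sum of the maps $\pm\AHI(S_{vu})$ over the edges of the cube, with signs whose product around every square is $-1$.
\end{enumerate}
\end{THE}

\subsection{The operator on the cube}\label{operator}
The operator in the next proposition was introduced in \cite[\S5.1]{Xie}. We construct it by treating $\mu$ as one more crossing, so that the signs are already those of \cite{KM}. Such operators are also viewed as extra directions of a cube in \cite{TY}.

\begin{PR}\label{r}
For $v\ge u$ as above there are maps $r_{vu}:C_v\to C_u$ such that $r_{vv}$ induces $\mu$ on $\AHI(L_v)$, and $r=\sum r_{vu}$ commutes with $f$ on every $\mathbf E_k$.
\end{PR}
\begin{proof}
Choose the slice $R$ transverse to $L$ and away from the crossings. Let $\nu$ be a neighborhood of $R\cup P\cup\omega$ that misses the crossings. All the cobordisms are products over $\R\times\nu$. As in the definition of $\mu$, represent its class by a rational combination $V$ of co-oriented divisors of codimension two in the space of connections on $(-1,1)\times\nu$. Choose $V$ transverse to all the moduli spaces, and let $V_\tau$ be its translate by time $\tau$.

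We regard $\tau$ as the time of an additional, last crossing. Thus we append a coordinate $\delta\in\{0,1\}$ to each index, and put $C_{v\delta}=C_v$. The pair $(v\delta,u\delta)$ keeps the family $G_{vu}$ and the moduli space $M_{vu}$. The pair $(v1,u0)$ receives the oriented family $(-1)^{|v|}\,\R\times G_{vu}$ and the moduli space
\[
\{(\tau,z)\in\R\times M_{vu}\ :\ z\in V_\tau\}.
\]
These orientations are again compatible with products. Define maps $\tilde f$ by formula \eqref{f}. Then $\tilde f_{v0,u0}=f_{vu}$ and $\tilde f_{v1,u1}=-f_{vu}$. Using translation to set $\tau=0$, we see that $\tilde f_{v1,u0}$ is a signed count of $M_{vu}\cap V_0$, over the two-dimensional part of $M_{vu}$.

Now consider the ends of the one-manifold $M_{wu}\cap V_0$, where $\dim M_{wu}=3$. There is no bubbling, since a bubble costs at least four dimensions, and moduli spaces of dimension less than two miss $V_0$. With one possible exception, treated below, an end is therefore a solution broken once along some $L_v$ with $w\ge v\ge u$, with the marked time on one of the two pieces. These ends are counted by
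\begin{equation}\label{ends}
\sum_{w\ge v\ge u}\bigl(\tilde f_{v0,u0}\,\tilde f_{w1,v0}+\tilde f_{v1,u0}\,\tilde f_{w1,v1}\bigr).
\end{equation}
Cutting down by a co-oriented divisor of even codimension does not change gluing signs. So the signs are those of \cite[Lemma 6.5]{KM} for a cube with one more crossing, and they are absorbed by \eqref{f}.

The possible exception arises when $w_k-u_k=2$. The family then has one more face, on which a summand $(S^4,\mathbb{RP}^2)$ is pulled off along $(S^3,S^1)$. The dimension count that excludes this face in \cite[\S7]{KM} still applies, because the summand is disjoint from $\R\times\nu$. Namely, the solutions on both sides of the neck are irreducible, while the flat connection on the neck has stabilizer $S^1$. The cut-down moduli space has formal dimension $0$ over this face. After the gluing parameter is subtracted, the broken solutions form a regular space of dimension $-1$, which is empty.

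Hence \eqref{ends} vanishes, which says that $\sum\tilde f_{v1,u0}$ commutes with $f$. For $v=u$, the sign $(-1)^{|v|+1}$ from \eqref{f} and the sign $(-1)^{|v|}$ from the orientation have a product independent of $v$. So for a single choice of overall sign, the maps $r_{vu}=\pm\tilde f_{v1,u0}$ have $r_{vv}$ equal to the chain map that defines $\mu$.
\end{proof}

\subsection{The $E_1$-page}

\begin{proof}[Proof of Theorem \ref{main}]
The chain map $r$ on $\mathbf E_k$ preserves the subcomplex $\mathbf C_{k-1}$. Since $\mathbf E_k$ is acyclic, the connecting map $H_*(\mathbf C_k)\to H_*(\mathbf C_{k-1})$ is an isomorphism, and by naturality it commutes with $r$. The complex $\mathbf C_c$ is the Floer complex of $L$. Composing the connecting maps, we get an isomorphism
\[
\AHI(L)\cong H_*(\mathbf C_0)
\]
that carries $\mu$ to $r$.

The projections of $\mathbf C_0$ onto the generalized eigenspaces of $r$ are polynomials in $r$, so they are filtered chain maps. The spectral sequence of $\mathbf C_0$ therefore splits as a direct sum over $j\in\C$. The $j$-th summand converges to $\AHI(L,j)$. Its first page is $\bigoplus_{v\in Q_0}\AHI(L_v,j)$, with the differential of Theorem~\ref{cube}(b).

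By Propositions~\ref{relations} and~\ref{dims}, $\AHI(-,j)$ is a linear functor on $\B$. By Proposition~\ref{dims} and \eqref{dimG}, it has the same dimension as $G(-,j)$ on every $\K_n$, where we set $G(-,j)=0$ for $j\notin\Z$. Theorem~\ref{rigid} gives a natural isomorphism
\[
\AHI(-,j)\cong G(-,j).
\]
In particular, only the summands with $j\in\Z$ can be nonzero.

The resolutions $L_v$ with $v\in Q_0$ and the saddles between them lie in $\PP$. Each saddle runs from a $1$-smoothing to a $0$-smoothing of $L$, that is, from a $0$-smoothing to a $1$-smoothing of $\overline L$. So the natural isomorphism identifies the first page with the complex defining $\AKh(\overline L,j)$, up to the signs on the edges. The ratio of the two sign assignments is a $1$-cocycle on the cube with values in $\{\pm1\}$. It is a coboundary, so it can be removed by changing signs at the vertices. Thus $E_2\cong\AKh(\overline L,j)$, and summing over $j$ gives the last assertion.
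\end{proof}

\end{document}
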